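# High-Dimensional Spatial Entanglement from Sunlight-Excited Down-Conversion for Quantum Imaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photon pairs excited by sunlight have produced ghost images and polarization entanglement, but their spatial correlations are generally regarded as classical. Here we prove that sunlight can generate spatial entanglement of high dimension. In the standard paraxial model of down-conversion, the Schmidt number and the entanglement of formation obey lower bounds set by the sharpness of the emission ring, however many incoherent modes the pump contains. For a crystal of length $L$ and phase-matching detuning $D$, the Schmidt number is at least about $DL/10.5$ for degenerate photons. The entanglement of formation for a strongly incoherent pump is $\ln(DL)$ up to an additive constant. For a 5-mm crystal and a 0.1-rad cone, the bounds give 17 dimensions with spectrally resolved detection and 8 with only a 0.1-nm pump filter and a coarse output filter. The dimension can be certified from defocused ghost-imaging data, which no classically correlated source can reproduce.

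---

Entangled photons distributed from satellites are a leading route to long-distance quantum networks [1]. They are made by spontaneous parametric down-conversion (SPDC) of laser light, and replacing the laser by the Sun would simplify such sources. Xing *et al.* showed that sunlight excites position-correlated pairs and used them for ghost imaging [2]. Li *et al.* then obtained polarization entanglement from sunlight [3], and Brar *et al.* shortened the imaging time with a time-stamping camera [4].

These experiments leave the nature of the spatial correlation undecided, because a classical source can reproduce a ghost image in one plane [5]. The prevailing view is that an incoherent pump removes spatial entanglement. Giese *et al.* reached this conclusion from variance criteria with a Gaussian approximation to phase matching [6], and experiments confirmed that momentum anticorrelation fades with pump coherence [7,8]. Pump coherence also limits certain spatial two-qubit states [9]. Accordingly, Ref. [3] targets polarization, on the ground that coherence in a degree of freedom bounds entanglement in that degree of freedom. Twisted Gaussian Schell-model beams are a known exception [10], but sunlight carries no twist phase. Variance criteria can, however, miss non-Gaussian entanglement [11]. Can ordinary sunlight entangle the spatial modes used for imaging?

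In this work we show that it can. For every realization of the pump, the relative momentum of a pair is in a coherent superposition around a ring. We prove that this symmetry and the width of the ring force high-dimensional entanglement, without filtering of spatial modes. We show that the resulting scaling is exact, and we give two imaging measurements that reveal the entanglement. All results are analytical.

## I. THEORETICAL ANALYSIS

### The two-photon state

Consider low-gain SPDC along a principal axis of a crystal that is wider than the beams, with a coupling independent of direction. The signal and idler are paraxial:
$$k_{jz}=k_j-\tfrac12\,\mathbf q_j\cdot M_j\mathbf q_j,\qquad j=s,i .$$
Here $\mathbf q_j$ is the transverse wave vector and $M_j$ is a positive diagonal matrix, equal to $1/k_j$ for isotropic dispersion. At given frequencies, a pump realization with angular spectrum $\mathcal E$ creates the amplitude
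$$\psi(\mathbf q_s,\mathbf q_i)=\mathcal E(\mathbf Q)\,f(\Delta k),\qquad \mathbf Q=\mathbf q_s+\mathbf q_i. \tag{1}$$
The phase-matching function $f$ is the Fourier transform of the nonlinearity profile. A uniform crystal has $f=\mathrm{sinc}(\Delta kL/2)$. The state $\rho$ is the normalized average of $|\psi\rangle\langle\psi|$ over the pump ensemble, which is arbitrary. This is the model of Ref. [6], with birefringence allowed.

Set $M=M_s+M_i$, $A=M^{-1}M_i$ and $B=M^{-1}M_s$. Define the relative momentum $\boldsymbol\kappa$ by
$$\mathbf q_s=A\mathbf Q+\boldsymbol\kappa,\qquad \mathbf q_i=B\mathbf Q-\boldsymbol\kappa ,$$
a transformation with unit Jacobian. The cross terms in the mismatch cancel, leaving
$$\Delta k=s-D,\qquad s=\tfrac12\,\boldsymbol\kappa\cdot M\boldsymbol\kappa, \tag{2}$$
$$D=k_s+k_i+G-k_{pz}(\mathbf Q)-\tfrac12\,\mathbf Q\cdot M_sA\,\mathbf Q ,$$
where $G$ is the poling wave number. The detuning $D$ is set by the poling period or the temperature. For $D>0$ the pairs are emitted near the ring $s=D$.

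We call an amplitude *ring-symmetric* if it depends on $\boldsymbol\kappa$ only through $s$. Such amplitudes form a closed subspace $\mathcal H_0$, and $\rho$ is supported on it for every pump and every poling profile. This remains true when the frequencies go unrecorded, provided the band is narrow enough for $M_s$ and $M_i$ to be treated as constant. The detuning may vary freely across that band.

### Bounds on the entanglement

The Schmidt number $K$ is the smallest integer such that a state is a mixture of pure states of Schmidt rank at most $K$ [12]. Classically correlated states have $K=1$. The entanglement of formation $E_F$ is the infimum of the average entanglement entropy over pure-state decompositions [13]. Define
$$\eta=4\sqrt{\det A\,\det B}.$$
For isotropic dispersion $\eta=4k_sk_i/(k_s+k_i)^2$, which is 1 at degeneracy. For a window $J=[s_1,s_2]$, let $\ell=\ln(s_2/s_1)$, and let $\Pi_J$ project onto the ring-symmetric amplitudes that vanish for $s\notin J$.

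**Theorem.** (a) Every two-photon state $\sigma$ satisfies
$$K(\sigma)\ \ge\ \frac{\eta\,p^2}{\ell},\qquad p=\mathrm{Tr}(\Pi_J\sigma). \tag{3}$$
(b) Let $\rho$ be supported on $\mathcal H_0$. Let $\mu\ge0$ satisfy $\int_0^\infty\mu\,ds\le1$, with the average below finite. Then for every number $n$ of pairs,
$$\frac1nE_F(\rho^{\otimes n})\ \ge\ \big\langle\ln[\eta\,s\,\mu(s)]\big\rangle_\rho . \tag{4}$$

For the SPDC state, $p$ is the fraction of pairs with $s\in J$. If $\mu$ is the actual density of $s$, Eq. (4) becomes $E_F\ge\ln\eta-h(\ln s)$, where $h$ is the differential entropy. Both bounds therefore depend on the pump only through the radial profile of the ring.

*Proof.* Let $P(\mathbf q_s,\mathbf q_i)$ be a ring-symmetric probability density, and let $a,b$ be any probability densities on the plane. Section S1 of the Supplemental Material proves
$$\int P^{2/3}\,\big[\eta\,s\,\mu(s)\,a(\mathbf q_s)\,b(\mathbf q_i)\big]^{1/3}\,d^2q_s\,d^2q_i\ \le\ 1. \tag{5}$$

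(a) Let $\chi=\sum_{m=1}^Kc_mu_m\otimes v_m$ be a normalized Schmidt decomposition. The Cauchy–Schwarz inequality gives $|\chi|^2\le Kab$, with the probability densities $a=\sum c_m^2|u_m|^2$ and $b=K^{-1}\sum|v_m|^2$.

If $\Pi_J\chi\ne0$, put $P=|\Pi_J\chi|^2/\|\Pi_J\chi\|^2$, and take $\mu=1/(\ell s)$ on $J$ and zero elsewhere. Hölder's inequality and Eq. (5) give
$$\|\Pi_J\chi\|\le\int P^{1/2}|\chi|\le\Big(\int P^{2/3}|\chi|^{2/3}\Big)^{3/4}\Big(\int|\chi|^2\Big)^{1/4}\le\Big(\frac{K\ell}{\eta}\Big)^{1/4}.$$
Squaring and averaging over a mixture gives $p\le\sqrt{K\ell/\eta}$.

(b) Every pure state in a decomposition of $\rho$ lies in $\mathcal H_0$, so it suffices to bound the entropy on that subspace. This strategy follows Ref. [14]. For a normalized $\psi\in\mathcal H_0$, let $P=|\psi|^2$ have marginals $a,b$. Jensen's inequality applied to Eq. (5) gives
$$\int P\ln\frac{P}{ab}\ \ge\ \int P\ln(\eta s\mu).$$
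The left side is the mutual information of the two measured momenta. By the Holevo bound [15], it does not exceed the entanglement entropy of $\psi$. The right side is linear in $P$, so averaging over the decomposition proves Eq. (4) for $n=1$. For general $n$, use the $n$-pair form of Eq. (5) from Sec. S1. ∎

### A uniform crystal

Suppose $D$ lies in $[D_1,D_2]$ for all pump directions and all accepted frequencies, with $D_1L\ge100$. Section S2 evaluates the theorem and finds
$$K\ \ge\ \frac{0.598\,\eta}{\ln\dfrac{D_2L+\pi}{D_1L-\pi}},\qquad E_F\ \ge\ \ln\frac{\eta\,D_1L}{18+4.5\,(D_2-D_1)L}. \tag{6}$$
When the spread of $D$ is negligible, the first bound is approximately $\eta DL/10.5$.

The second bound has the correct growth. Take degenerate photons, isotropic dispersion, constant $D$, and a Gaussian Schell-model pump that is sufficiently wide and divergent. Section S3 proves a matching upper bound, so that
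$$E_F=\ln(DL)+O(1), \tag{7}$$
uniformly in the number of pump modes. Loss of pump coherence thus lowers the entanglement only to a floor fixed by the crystal.

Equation (6) says nothing about collinear emission, $D\approx0$, the setting of Refs. [2,4]. There we have a qualitative statement, proved in Sec. S4.

**Proposition.** For a uniform crystal and a paraxial pump, the state at any fixed pair of frequencies is spatially entangled. This holds for every detuning, every pump ensemble, and any collection pupils that transmit some pairs.

The separable state found for an incoherent pump in the Gaussian model is therefore a consequence of replacing the sinc function by a Gaussian.

## II. PROPOSED SETUP AND RESULTS

The source keeps the layout of Refs. [2,4]: a solar collector, a multimode fiber, a polarizer, a pump filter and a poled crystal. The crystal is detuned to emit a cone, and the collection optics are opened to accept it. At fixed frequencies this does not reduce the pair yield. The yield is proportional to $\int_{-DL/2}^\infty\mathrm{sinc}^2x\,dx$, which rises from $\pi/2$ at $D=0$ toward $\pi$.

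As an example, take type-0 conversion from 405 nm to 810 nm, with isotropic dispersion and refractive index 1.84. The photons are separated at a beam splitter as in Ref. [4]. An external cone half-angle of 0.1 rad gives a ring radius $\kappa_0=0.78\ \mu\mathrm m^{-1}$ and $D=\kappa_0^2/k_s=0.042\ \mu\mathrm m^{-1}$. Thus $DL$ exceeds 200 for $L=5$ mm and 800 for $L=20$ mm. The crystal must extend beyond the pump by about $0.055L$ on each side.

Two effects dominate the spread of $D$. The 11-mrad pump divergence of Refs. [3,4] contributes about 0.2 to $(D_2-D_1)L$ for $L=5$ mm, using a 3.4-µm poling period. The pump bandwidth contributes about 100 per nanometer, using a representative group-index difference of 0.5. Table I lists the resulting bounds.

**TABLE I.** Lower bounds from Eq. (6) with $\eta=1$. The rows with unresolved frequencies assume an output filter a few nanometers wide.

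| Illustrative setting | $D_1L$ | $(D_2-D_1)L$ | $K\ge$ | $E_F\ge$ (bits) |
|---|---|---|---|---|
| 20 mm, frequencies resolved | 800 | 1 | 66 | 5.1 |
| 5 mm, frequencies resolved | 200 | 1 | 17 | 3.1 |
| 5 mm, 0.1-nm pump, unresolved | 200 | 10 | 8 | 1.6 |
| 5 mm, 1-nm pump, unresolved | 200 | 100 | 2 | – |

With resolved frequencies the pump bandwidth is unrestricted, since Eq. (6) applies in each channel with that channel's detuning.

The bound on $K$ also tolerates imperfections, because Eq. (3) holds for all states. An error $\varepsilon$ in trace distance lowers $p$ by at most $\varepsilon$. Pupils that pass all pairs with $s\in J$ leave $\Pi_J\psi$ unchanged, so they can only raise $p$.

### Certification by ghost imaging

The point-spread function of ghost imaging, averaged over the field, is the distribution of $\boldsymbol\xi=\mathbf r_s-\mathbf r_i$. It can be recorded with a camera in each arm. The operators $\boldsymbol\xi$ and $\boldsymbol\kappa=B\mathbf q_s-A\mathbf q_i$ are canonically conjugate.

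Insert the pupil phases $e^{-i\mathbf q_s\cdot ZB\mathbf q_s/2}$ and $e^{-i\mathbf q_i\cdot ZA\mathbf q_i/2}$, where $Z=\mathrm{diag}(z_x,z_y)$ is an adjustable astigmatic defocus. They map $\boldsymbol\xi$ to $\boldsymbol\xi+Z\boldsymbol\kappa$. The optical transfer function becomes
$$H_Z(\mathbf u)=\mathrm{Tr}\big[\rho\;e^{i(\mathbf u\cdot\boldsymbol\xi+Z\mathbf u\cdot\boldsymbol\kappa)}\big]. \tag{8}$$
As $\mathbf u$ and $Z$ vary, $(\mathbf u,Z\mathbf u)$ covers a dense subset of phase space. Equation (8) therefore gives the characteristic function of the relative coordinate, and hence its density matrix. Since $\Pi_J$ acts only on that coordinate, the data determine $p$.

It follows that *any source reproducing these point-spread functions has a Schmidt number of at least $\eta p^2/\ell$.* In particular, the classical imitation available for a single image [5] fails for this family of images. The test accepts pairs from all pump modes and does not assume ring symmetry.

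### Extraction of a maximally entangled state

A second measurement uses the multipath geometry of Refs. [16]. Take fixed frequencies, isotropic dispersion, and $d$ equally spaced points $\boldsymbol\kappa_j$ on the ring at $\mathbf Q=0$. Select identical narrow modes at $\mathbf q_s=\boldsymbol\kappa_j$ and $\mathbf q_i=-\boldsymbol\kappa_m$, small enough that $f$ is constant across them.

Equation (1) reduces to $\sum_{j,m}f_{jm}\mathcal E_{jm}|j,m\rangle$, where $\mathcal E_{jm}$ is the amplitude of a pump mode centered at $\boldsymbol\kappa_j-\boldsymbol\kappa_m$. All terms with $j=m$ have $f_{jj}=1$ and share the same pump amplitude, so they remain mutually coherent.

The other terms are mismatched by $|\boldsymbol\kappa_j-\boldsymbol\kappa_m|^2/2k_p$. Hence
$$|f_{jm}|\le\frac{1}{\Gamma\sin^2[\pi(j-m)/d]},\qquad \Gamma=\frac{L\kappa_0^2}{k_p}.$$
Assume that no off-axis pump mode is brighter than the axial one. Using $\sum_{m=1}^{d-1}\csc^4(\pi m/d)=(d^2-1)(d^2+11)/45$, the fidelity to $d^{-1/2}\sum_j|j,j\rangle$ obeys
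$$F\ \ge\ \Big[1+\frac{(d^2-1)(d^2+11)}{45\,\Gamma^2}\Big]^{-1}. \tag{9}$$
The 5-mm example has $\Gamma\approx100$, which gives $F>0.98$ for $d=8$ and $F>0.86$ for $d=16$.

For even $d$, the target state attains the CHSH value $2\sqrt2$, which is also the norm of the Bell operator. The actual state thus reaches at least $2\sqrt2(2F-1)$, exceeding 2 in both cases. This measurement effectively selects one pump mode, so its rate is much lower than that of the camera test.

## III. DISCUSSION AND CONCLUSION

These results agree with the measurements of Refs. [7,8]. An incoherent pump does broaden $\mathbf q_s+\mathbf q_i$, and the usual variance test does fail. The surviving entanglement comes from coherence around the ring, which that test does not probe. The limit of Ref. [9] concerns alternatives fed by different points of the pump, whereas the alternatives in Eq. (9) are fed by the same mode.

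There are limitations. The analysis assumes Eq. (1) and awaits an experiment, and we have not estimated the number of counts needed to measure $p$. Opening the cone adds a broad pedestal to the in-focus point-spread function, which lowers the contrast of ordinary intensity images. The entanglement of formation measures the cost of preparing the state, and the distillable amount may be smaller. For collinear emission we have shown that entanglement is present, but have not quantified it.

In conclusion, sunlight-excited SPDC supplies more than the position correlation of Refs. [2,4] and the two-dimensional polarization entanglement of Ref. [3]. It can entangle the spatial modes themselves, with a dimension that grows at least linearly with $DL$ within the paraxial regime. Ghost-imaging measurements suffice to certify that dimension.

## SUPPLEMENTAL MATERIAL

### S1. Proof of Eq. (5)

Write $\mathbf e_\theta=(\cos\theta,\sin\theta)$, and let $\langle\cdot\rangle_\theta$ denote the uniform average over $\theta$.

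**Lemma.** For a probability density $a$ on the plane and $R>0$,
$$\int d^2X\,\big\langle a(\mathbf X+R\mathbf e_\theta)^{2/3}\big\rangle_\theta^3\ \le\ \frac1{4\pi R^2}. \tag{S1}$$

This is the classical $L^{3/2}\to L^3$ estimate for circular averages [17]. We need an explicit constant and derive it here.

*Proof.* Blaschke's affine isoperimetric inequality [18] states that a smooth convex curve with radius of curvature $w(\theta)$ and enclosed area $\mathcal A$ obeys $(\int_0^{2\pi}w^{2/3}d\theta)^3\le8\pi^2\mathcal A$.

Any smooth, positive, $\pi$-periodic $w$ is the radius of curvature of the curve with support function $\frac14\int_0^{2\pi} w(\theta')|\sin(\theta-\theta')|\,d\theta'$. Its area is $\frac18\iint w(\theta)w(\theta')|\sin(\theta-\theta')|\,d\theta\,d\theta'$. Therefore
$$\langle w^{2/3}\rangle_\theta^3\le\frac1{8\pi}\iint w(\theta)\,w(\theta')\,|\sin(\theta-\theta')|\,d\theta\,d\theta'. \tag{S2}$$
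This extends to every nonnegative integrable $w$. Averaging $w(\theta)$ with $w(\theta+\pi)$ preserves the right side and, by concavity, cannot lower the left. Both sides are also continuous in $L^1$.

Apply Eq. (S2) to $w(\theta)=a(\mathbf X+R\mathbf e_\theta)$ and integrate over $\mathbf X$. The right side becomes
$$\frac1{8\pi}\iint c(R\mathbf e_\theta-R\mathbf e_{\theta'})\,|\sin(\theta-\theta')|\,d\theta\,d\theta',$$
where $c$ is the autocorrelation of $a$ and has unit integral. The map $(\theta,\theta')\mapsto R\mathbf e_\theta-R\mathbf e_{\theta'}$ covers the disc of radius $2R$ twice, with Jacobian $R^2|\sin(\theta-\theta')|$. The expression is thus at most $2/(8\pi R^2)$. ∎

Now rescale both momenta by $(M/2)^{1/2}$. This leaves $A$, $B$ and the integral in Eq. (5) unchanged. It gives $\boldsymbol\kappa=\sqrt s\,\mathbf e_\theta$ and $d^2\kappa=\pi\,ds\,d\theta/2\pi$. Define
$$U(\mathbf Q,s)=\big\langle[a(A\mathbf Q+\boldsymbol\kappa)\,b(B\mathbf Q-\boldsymbol\kappa)]^{1/3}\big\rangle_\theta .$$
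Apply Cauchy–Schwarz in $\theta$ and then in $\mathbf Q$, followed by the Lemma with $\mathbf X=A\mathbf Q$ and $\mathbf X=B\mathbf Q$:
$$\int U^3d^2Q\le\Big(\int\langle a^{2/3}\rangle_\theta^3\,d^2Q\int\langle b^{2/3}\rangle_\theta^3\,d^2Q\Big)^{1/2}\le\frac1{\pi\eta s}.$$
Since $P$ is independent of $\theta$, Hölder's inequality bounds the left side of Eq. (5) by
$$\Big(\int P\,\pi\,ds\,d^2Q\Big)^{2/3}\Big(\int\eta s\mu\,U^3\,\pi\,ds\,d^2Q\Big)^{1/3}\le\Big(\int\mu\,ds\Big)^{1/3}\le1 .$$

For $n$ pairs, note that the Lemma bounds the norm of a circular average from $L^{3/2}$ to $L^3$. Because $3/2\le3$, Minkowski's integral inequality bounds the norm of a tensor product of such averages by the product of their norms. Thus Eq. (S1) holds on $\mathbb R^{2n}$ with right side $\prod_j(4\pi R_j^2)^{-1}$. The same steps give Eq. (5) for densities symmetric in each $\boldsymbol\kappa_j$, with $\eta s\mu(s)$ replaced by $\prod_j\eta s_j\mu(s_j)$. This covers every pure state in a decomposition of $\rho^{\otimes n}$.

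### S2. Proof of Eq. (6)

Condition on $\mathbf Q$ and on the frequencies, and put $N=DL/2\ge50$. The variable $x=(s-D)L/2$ has density $\mathrm{sinc}^2x/W$ on $x>-N$, where $\pi-1/N\le W\le\pi$.

For the Schmidt number, choose $J=[D_1-\pi/L,\ D_2+\pi/L]$. This window contains all pairs with $|x|\le\pi/2$, so
$$p\ge\frac1\pi\int_{-\pi/2}^{\pi/2}\mathrm{sinc}^2x\,dx=\frac2\pi\Big[\mathrm{Si}(\pi)-\frac2\pi\Big]>0.7736 .$$
Hence $p^2>0.598$, and Eq. (3) gives the first bound.

For $E_F$, let $\bar D=(D_1+D_2)/2$, $y=(D-\bar D)L/2$ and $\gamma=1+(D_2-D_1)L/4$. Then $1+|y|\le\gamma$. Choose the Lorentzian
$$\mu(s)=\frac{L}{2\pi\gamma}\Big[1+\frac{(s-\bar D)^2L^2}{4\gamma^2}\Big]^{-1},$$
for which
$$\ln(s\mu)=\ln\frac N{\pi\gamma}+\ln\Big(1+\frac xN\Big)-\ln\Big(1+\frac{(x+y)^2}{\gamma^2}\Big).$$

In the second term, pair $x$ with $-x$ and discard the positive contribution from $x>N$. Its mean is at least
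$$\frac1W\int_0^N\frac{\ln(1-x^2/N^2)}{x^2}\,dx=-\frac{2\ln2}{WN}.$$

For the third term, use
$$\ln(1+v^2/\gamma^2)=2\int_0^\infty(1-\cos vt)\,e^{-\gamma t}\,\frac{dt}t .$$
Under the density $\mathrm{sinc}^2x/\pi$ on the whole line, the mean of $\cos[(x+y)t]$ is $\max(1-t/2,0)\cos yt$. One minus this is at most $t/2+1-\cos yt$. The mean of the logarithm is therefore at most
$$\frac1\gamma+\ln\Big(1+\frac{y^2}{\gamma^2}\Big)\le\frac{1+|y|}\gamma\le1 .$$
The logarithm is nonnegative, so its mean under the truncated density is at most $\pi/W$.

For $N\ge50$ we have $(\pi+2\ln2/N)/W<1.016$, and $2\pi e^{1.016}<18$. Thus $\langle\ln(s\mu)\rangle\ge\ln(D_1L/18\gamma)$. Averaging over the conditioning variables and using Eq. (4) gives the second bound.

### S3. Proof of Eq. (7)

The lower bound is Eq. (6). For the upper bound, use units with $\kappa_0=1$, and let $C$ denote constants independent of $N=DL/2\ge50$. The amplitude is $\mathcal E(\mathbf Q)\phi(\boldsymbol\kappa)$, where $\phi\propto\mathrm{sinc}\,x$ is normalized and $x=N(\kappa^2-1)$.

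Let $\mathcal E_0\propto e^{-N^2Q^2/2}$. By "sufficiently wide and divergent" we mean that the phase-space covariance of the Gaussian Schell-model pump exceeds that of $\mathcal E_0$. Such a pump is a mixture of shifted and tilted copies of $\mathcal E_0$. Shifts and tilts act on the pair as local unitaries. Hence $E_F$ is at most the entropy $S$ of the signal photon generated by $\mathcal E_0$.

The Frank–Lieb inequality [19] for a density matrix in two dimensions states that
$$S\le h(\mathbf q_s)+h(\mathbf r_s)-2\ln2\pi .$$
We bound each differential entropy by a cross-entropy with a trial density.

*Momentum.* For $X\ge1$ we have $\Pr(|x|>X)\le C/X$. Also $N\big||\mathbf q_s|-1\big|\le|x|+N|\mathbf Q|/2$, so $\ln(1+N||\mathbf q_s|-1|)$ has bounded mean. The trial function $(1+N||\mathbf q|-1|)^{-3}$ has integral at most $C/N$. This gives $h(\mathbf q_s)\le-\ln N+C$.

*Position.* Let $\phi_X$ be $\phi$ times a cutoff that equals 1 for $|x|\le X$ and falls linearly to 0 at $|x|=2X$. Then $\|\phi-\phi_X\|^2\le C/X$, and
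$$\|\nabla\phi_X\|^2\le CN^2\int_{|x|\le2X}\frac{1+|x|/N}{(1+|x|)^2}\,dx\le CN^2X .$$
Plancherel's theorem and Chebyshev's inequality give
$$\Pr(|\boldsymbol\xi|>XN)\le\frac{2\|\nabla\phi_X\|^2}{X^2N^2}+2\|\phi-\phi_X\|^2\le\frac CX .$$
The position $\mathbf r_s$ is $\boldsymbol\xi/2$ plus a Gaussian variable of width of order $N$. The trial function $(1+|\mathbf r|/N)^{-3}$ therefore gives $h(\mathbf r_s)\le2\ln N+C$.

Adding the two estimates yields $E_F\le\ln N+C$.

### S4. Proof of the Proposition

Write $\Phi=\mathrm{sinc}(\Delta kL/2)$. The transmitted state is supported on the closed subspace of square-integrable functions $\mathcal E(\mathbf Q)\Phi$ restricted to the pupils. A separable state is an integral of pure product states [20], almost all of which lie in its support. It therefore suffices to exclude a nonzero identity $u(\mathbf q_s)v(\mathbf q_i)=\mathcal E(\mathbf Q)\Phi$ on the pupils.

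Suppose that one holds. By Fubini's theorem, we can fix the $y$ components so that it holds almost everywhere in the $x$ components $q,q'$, with $u$ and $v$ nonzero on sets of positive measure. On this slice,
$$\Delta k=\Delta(q,q')=\Delta_0+\tfrac12m_sq^2+\tfrac12m_iq'^2-\tfrac12m_p(q+q')^2,\qquad m_s,m_i,m_p>0 .$$
Consider the cross ratio
$$\Xi(q,q')=\frac{\Phi(q,q')\,\Phi(q+\alpha,q'+\beta)}{\Phi(q+\alpha,q')\,\Phi(q,q'+\beta)} .$$
The factors $u$ and $v$ cancel from it. Wherever they are nonzero, $\Xi$ equals a ratio of values of $\mathcal E$, and so depends on $q,q'$ only through $q+q'$.

By the Lebesgue density theorem, $\Xi(q+t,q'-t)=\Xi(q,q')$ then holds on a set of $(q,q',\alpha,\beta,t)$ of positive measure. Since $\Phi$ is entire, this is an identity of meromorphic functions. Differentiating in $\alpha$ and $\beta$ at zero shows that
$$\partial_q\partial_{q'}\ln\Phi=(\ln f)''\,\partial_q\Delta\;\partial_{q'}\Delta-m_p(\ln f)'$$
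is invariant under $(q,q')\to(q+t,q'-t)$.

Choose a zero $\zeta\ne\Delta_0$ of $f$. The lines $\partial_q\Delta=0$ and $\partial_{q'}\Delta=0$ pass through the origin, where $\Delta=\Delta_0$. The complex conic $\Delta=\zeta$ therefore has a point on neither line, and the displayed function has a double pole there.

By invariance, the function is singular along the entire line through that point in the direction $(1,-1)$. On that line, however, $\Delta$ is a quadratic in $t$ with leading coefficient $(m_s+m_i)/2\neq0$, so $\Phi$ vanishes only at isolated points. This is a contradiction. ∎
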